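\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\T}{{\cal T}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\VEW}{V_{\rm EW}}

\begin{document}

\begin{center}
{\bf \Large Vacuum Stability in the Full Field Space\\[1mm] of Supergravity Unified Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
\noindent
The case for supersymmetry after the Higgs boson discovery rests in part on the stability of the vacuum. Existing tests of stability examine chosen directions in field space or search for minima numerically. Here we give proofs that cover all 49 complex scalars of the minimal supersymmetric standard model, for the tree level potential with one loop running parameters. We find inequalities on the soft terms, valid for arbitrary flavor structure and CP phases, under which the electroweak vacuum is the unique global minimum. The inequality that controls large fields is carried by the renormalization group up to the unification scale, given an explicit allowance for the gaugino masses. Under stated conditions on the other sparticles, the full problem is equivalent to a problem in four fields. For a benchmark with degenerate stop mass $m$ this places the boundary of absolute stability between $|X_t|=2.15\,m$ and $2.23\,m$. We also prove stability for explicit regions with heavy scalars, which are favored by a Higgs boson mass of 125 GeV.

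\tableofcontents

\section{Introduction \label{sec1}}

The standard model describes the data at the electroweak scale very well, but its extrapolation to high scales is delicate. For a Higgs boson mass of 125 GeV and the central value of the top mass, the quartic coupling turns negative near $10^{10}$--$10^{11}$ GeV~\cite{Degrassi}. In supersymmetry the quartic terms are sums of squares and this instability is absent. Further, supergravity grand unification~\cite{CAN} puts the Higgs boson mass below about 130 GeV (for a recent account see~\cite{Nath26}). Nath and Syed~\cite{NS} argued on these two grounds that the Higgs boson discovery has strengthened the case for superunification. They noted that the measured mass points to heavy scalars, such as arise on the hyperbolic branch of radiative breaking~\cite{HB}. They also stated that the vacuum is then stable for a suitable choice of parameters, but did not specify this choice or give a proof.

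The difficulty is that the minimal supersymmetric standard model (MSSM) has 49 complex scalars, and its soft terms can produce deeper minima that break charge and color. The early bounds were derived along particular directions in field space~\cite{FJR,GHS,Komatsu}. Casas, Lleyda and Mu\~noz~\cite{CLM} classified the dangerous directions and presented the resulting bounds as necessary and sufficient. Their analysis takes flavor diagonal couplings, sets the charged Higgs fields to zero, and uses the hierarchy of the Yukawa couplings to treat one trilinear term at a time. Flavor violating directions were added in~\cite{CD}. Le Mou\"el~\cite{LM} found the optimal bound in the space of $H_u^0$ and the two stops, and showed that it excludes maximal stop mixing. He pointed out that this does not exclude deeper minima outside that space.

Since the Higgs boson discovery the problem has mostly been studied numerically on subsets of the fields~\cite{numerical,HWW}. Thus in~\cite{HWW} six real fields are varied at a time, because the cost of finding all stationary points grows exponentially with their number. In a recent study of a singlet extension all components were varied, and the authors note that such finite searches do not prove global stability~\cite{GKK}. We know of no earlier proof of stability that covers the entire field space of the MSSM with electroweak breaking and general flavor structure.

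In this work we supply such a proof. We use the tree level potential with running parameters, as is usual in this subject~\cite{GRZ,CLM,HWW}. Our statements are exact for this potential and for one loop evolution. Finite loop corrections, superheavy fields and Planck suppressed operators are not included.

The paper is arranged as follows. In section~\ref{sec2} we write the potential as a sum of squares and confine all competing minima to a ball of known radius. In section~\ref{sec3} we give sufficient conditions for the electroweak vacuum to be the global minimum. The reduction to four fields, which gives a necessary and sufficient criterion, is proved in section~\ref{sec4}. The evolution to high scales is treated in section~\ref{sec5}. We apply the results to stop mixing and the Higgs boson mass in section~\ref{sec6}, and to heavy scalars in section~\ref{sec7}. Section~\ref{sec8} contains the conclusions.

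\section{The scalar potential as a sum of squares \label{sec2}}

We consider the MSSM with conserved R parity. Its scalars $Q=(u,d)$, $U$, $D$, $L=(\nu,e)$, $E$, $H_u=(H_u^+,H_u^0)$ and $H_d=(H_d^0,H_d^-)$ are collected in a vector $\phi\in\mathbb{C}^{49}$. With $A\cdot B=A_1B_2-A_2B_1$, the potential is
\begin{align}
V&=\sum_i|\partial_iW|^2+\tfrac12\sum_a\D_a^2+\phi^\dagger m^2\phi+(W_s+{\rm h.c.}),\label{V}\\
W&=Uy_uQ\cdot H_u+Dy_dH_d\cdot Q+Ey_eH_d\cdot L+\mu H_u\cdot H_d,\nonumber\\
W_s&=UT_uQ\cdot H_u+DT_dH_d\cdot Q+ET_eH_d\cdot L+b\,H_u\cdot H_d .\nonumber
\end{align}
Here $\D_a=g_a\phi^\dagger t_a\phi$. The Yukawa couplings, trilinear couplings and sfermion masses are general matrices in flavor space. We write $y_b=\|y_d\|$ and $y_\tau=\|y_e\|$ for the operator norms. We also set $G=g^2+g'^2$, $s_W^2=g'^2/G$ and $c_W^2=g^2/G$. A gauge transformation always brings $H_u$ to the form $(0,h)$ with $h\geq0$. We use this gauge throughout and write $k=H_d^0$.

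Let $\Lambda_0$ be the scale, of the order of the stop masses, at which the tree level minimization conditions give the observed vacuum~\cite{GRZ}. For $b>0$ and $\tan\beta=v_u/v_d>1$ these conditions are
\begin{equation}
m_{H_u}^2+|\mu|^2+\delta_Z=b\cot\beta,\qquad m_{H_d}^2+|\mu|^2-\delta_Z=b\tan\beta,\label{min}
\end{equation}
where $\delta_Z=G(v_u^2-v_d^2)/4\leq M_Z^2/2$. The vacuum energy is $\VEW=-2\delta_Z^2/G$. The potential of the neutral Higgs fields alone is
\begin{equation}
V_H=\VEW+b\tan\beta\,|\psi|^2+\frac G8\Big(h^2-|k|^2-\frac{4\delta_Z}{G}\Big)^2,\qquad \psi=k-h\cot\beta .\label{VH}
\end{equation}

Our first step is to absorb the trilinear terms into the F terms. For a matrix $\alpha$ and a polynomial $F(\phi)$ define $\alpha\circ F=\sum_i(\alpha\phi)_i\partial_iF$. We take $\alpha$ to consist of flavor matrices $\alpha_Q,\alpha_U,\alpha_D,\alpha_L,\alpha_E$ and of numbers $\alpha_u,\alpha_d$ acting on $H_u,H_d$. We call $\alpha$ a \emph{splitting} if
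\begin{equation}
\begin{aligned}
T_u&=\alpha_U^Ty_u+y_u\alpha_Q+\alpha_uy_u,\\
T_d&=\alpha_D^Ty_d+y_d\alpha_Q+\alpha_dy_d,\\
T_e&=\alpha_E^Ty_e+y_e\alpha_L+\alpha_dy_e .
\end{aligned}\label{split}
\end{equation}
Since the Yukawa matrices are invertible, $\alpha_Q,\alpha_L,\alpha_u,\alpha_d$ can be chosen freely, and they fix the rest. For any splitting one has $W_s=\alpha\circ W+\hat b\,H_u\cdot H_d$ with $\hat b=b-(\alpha_u+\alpha_d)\mu$. Therefore
\begin{equation}
V=\sum_i\big|\partial_iW+(\alpha\phi)_i^*\big|^2+\tfrac12\sum_a\D_a^2+\phi^\dagger(m^2-\alpha^\dagger\alpha)\phi+(\hat b\,H_u\cdot H_d+{\rm h.c.}).\label{sos}
\end{equation}
We note that Eq.~(\ref{split}) is the familiar form of trilinear terms induced by wave function factors~\cite{GR}. Its good behavior under the directional bounds was noticed in~\cite{KV}. Completing squares in this way also goes back to the early work on low energy supergravity~\cite{FJR}. Here $\alpha$ is a free variable which is chosen to suit the proof.

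Eq.~(\ref{sos}) alone does not suffice, because radiative breaking typically makes $m_{H_u}^2$ negative. We therefore use the D terms to move mass between the multiplets. Apply $\frac12\D^2\geq\xi\D-\frac12\xi^2$ to hypercharge with $\xi=2\delta_1/g'$, and to the isospin $I_3$ with $\xi=-2\delta_2/g$, where $\delta_2\geq0$. This adds $2\delta_1Y-2\delta_2I_3$ to each squared mass, at the cost of the constant
\begin{equation}
V_0=\frac{2\delta_1^2}{g'^2}+\frac{2\delta_2^2}{g^2}.
\end{equation}
In our gauge the added mass is at least $s_\varphi$ on the multiplet $\varphi$, where
\begin{equation}
\begin{gathered}
s_{H_u}=\delta_1+\delta_2,\qquad s_{H_d}=s_L=-\delta_1-\delta_2,\qquad s_Q=\tfrac13\delta_1-\delta_2,\\
s_U=-\tfrac43\delta_1,\qquad s_D=\tfrac23\delta_1,\qquad s_E=2\delta_1 .
\end{gathered}\label{shifts}
\end{equation}
The three shifts at a Yukawa vertex add up to $0$ for the up quarks, and to $-2\delta_2$ for the down quarks and the leptons.

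Now define $\Delta_\varphi=m_\varphi^2-\alpha_\varphi^\dagger\alpha_\varphi+s_\varphi$. We say that the \emph{large field condition} holds if, for some $\alpha,\delta_1,\delta_2$ and some $\kappa>0$,
\begin{equation}
\Delta_\varphi\geq\kappa\ \ \hbox{for all seven multiplets},\qquad(\Delta_{H_u}-\kappa)(\Delta_{H_d}-\kappa)\geq|\hat b|^2 .\label{L}
\end{equation}
Inequalities between matrices are meant in the sense of Hermitian forms. Dropping the remaining squares in Eq.~(\ref{sos}), we find
\begin{equation}
V\geq\sum_\varphi\varphi^\dagger\Delta_\varphi\varphi-2|\hat b|\,h|k|-V_0\geq\kappa|\phi|^2-V_0 .\label{outer}
\end{equation}
Thus $V$ has a global minimum, and every point with $V\leq0$ satisfies
\begin{equation}
|\phi|\leq\rho\equiv\sqrt{V_0/\kappa},\qquad \Delta_{H_u}h^2+\Delta_{H_d}|k|^2-2|\hat b|\,h|k|\leq V_0 .\label{ball}
\end{equation}
We denote by ${\cal E}$ the set of $(h,k)$ that obey the second inequality. This excludes at once all runaway directions, as well as the distant minima associated with the small Yukawa couplings.

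\section{Stability of the electroweak vacuum \label{sec3}}

Inside the ball of radius $\rho$ we need a bound that becomes an equality at the electroweak vacuum. It is obtained from a second splitting.

\medskip\noindent
{\bf Result 1.} {\it Suppose that the large field condition holds at $\Lambda_0$. Let $\alpha'$ be a splitting with $\alpha'_u=\mu^*\cot\beta$, and put $c=\mu-\alpha_d'^*\cot\beta$. For $\varphi=Q,U,D,L,E,H_d$ let $\lambda_\varphi$ be the lowest eigenvalue of $m_\varphi^2-\alpha_\varphi'^\dagger\alpha'_\varphi-\delta_Z$. If all the $\lambda_\varphi$ are positive and
\begin{equation}
\lambda_Q\lambda_D>(y_b|c|\rho)^2,\qquad\lambda_L\lambda_E>(y_\tau|c|\rho)^2,\label{inner}
\end{equation}
then the electroweak vacuum is the global minimum of $V$ on $\mathbb{C}^{49}$. It is unique up to gauge transformations.}
\medskip

To prove this we may assume $h\leq\rho$, since otherwise $V>0$. Use Eq.~(\ref{sos}) for $\alpha'$, and treat the D terms as before with $\delta_1=s_W^2\delta_Z$ and $\delta_2=c_W^2\delta_Z$. The constant is then exactly $\VEW$. The field $H_u^0$ is shifted by $\delta_Z$, and all other shifts are at least $-\delta_Z$. Of the shifted F terms keep only that of $H_d^0$,
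\[
F=-\mu h+\alpha_d'^*k^*+\Phi,\qquad\Phi=Dy_dd+Ey_ee .
\]
This gives
\[
V-\VEW\geq(m_{H_u}^2+\delta_Z-|\alpha_u'|^2)h^2+\lambda_{H_d}|H_d|^2-2h\,\re(\hat b'k)+\sum_{\rm sfermions}\lambda_\varphi|\varphi|^2+|F|^2 ,
\]
where $\hat b'=b-(\alpha_u'+\alpha_d')\mu$. Next insert $|F|^2\geq-2h\,\re(c^*F)-|c|^2h^2$. By Eq.~(\ref{min}) one has $\lambda_{H_d}=b\tan\beta-|\mu|^2-|\alpha_d'|^2$. The coefficient of $h^2$ becomes
\[
m_{H_u}^2+\delta_Z-|\mu|^2\cot^2\beta+|\mu|^2-|\mu-c|^2=\lambda_{H_d}\cot^2\beta .
\]
The mixed Higgs term becomes $-2h\,\re[(\hat b'+c\alpha_d')k]$, and $\hat b'+c\alpha_d'=\lambda_{H_d}\cot\beta$. Thus the Higgs terms form a perfect square, and
\begin{equation}
\begin{split}
V-\VEW\geq{}&\lambda_{H_d}\big(|\psi|^2+|H_d^-|^2\big)+\sum_{\rm sfermions}\lambda_\varphi|\varphi|^2\\
&-2|c|h\,\big(y_b|D||Q|+y_\tau|E||L|\big).
\end{split}\label{key}
\end{equation}
For $h\leq\rho$, Eq.~(\ref{inner}) makes the sfermion terms positive definite. Hence $V\geq\VEW$. Equality requires that the sfermions, $H_d^-$ and $\psi$ all vanish, and then Eq.~(\ref{VH}) gives $h=v_u$. This completes the proof.

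The content of the result is simple. For flavor diagonal soft terms the top entry of Eq.~(\ref{split}) reads $\alpha'_{Q_3}+\alpha'_{U_3}=X_t\equiv A_t-\mu^*\cot\beta$. So when $y_b|c|\rho$ and $\delta_Z$ are small, the requirement on the stops is $|X_t|<m_{Q_3}+m_{U_3}$. A sufficient condition of this form was known in the space of three fields~\cite{LM}. Result 1 gives conditions on the other soft terms under which it holds in the full space.

\section{Reduction to four fields \label{sec4}}

We turn now to a criterion that is necessary as well as sufficient. In this section we take $y_u$ diagonal. We assume that $m_Q^2$, $m_U^2$ and $T_u$ do not connect the third generation with the first two, and we write $(T_u)_{33}=y_tA_t$. All other flavor structure, including CKM mixing, is arbitrary.

A color rotation brings $U_3$ to the form $(t_R,0,0)$. Let $t_L$ be the first color component of $u_3$, and let $t_L'$ denote the other two. We call all fields other than $h,k,t_L,t_R$ \emph{spectators} and denote them by $\chi$. Let $V_4$ be the potential at $\chi=0$. With $t=(t_L,t_R^*)$ one has
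\begin{equation}
V_4=V_H(h,k)+t^\dagger{\cal M}^2t+|z(t)|^2,\qquad z(t)=\big(y_tt_Lt_R,\ \D_a(t)/\sqrt2\big).\label{V4}
\end{equation}
Here $a$ runs over $Y$, $I_3$ and the color generator $t_8={\rm diag}(2,-1,-1)/2\sqrt3$, and $\D_a(t)$ is the contribution of the stops.

The matrix ${\cal M}^2$ is the stop mass matrix in the background $(h,k)$. Its diagonal entries are $m_{Q_3}^2+y_t^2h^2+d_{t_L}$ and $m_{U_3}^2+y_t^2h^2+d_{t_R}$, and its off diagonal entry has modulus $y_t|A_th-\mu^*k^*|$. For any field the D term mass is
\[
d_\chi=-2\delta_H\,(I_3-Q_{em}s_W^2),\qquad\delta_H=G(h^2-|k|^2)/4 .
\]
Let $\tau(h,k)\geq0$ be the least number for which ${\cal M}^2+\tau\geq0$. It measures how tachyonic the lighter stop is in this background.

We need a few constants. Let $\bar y=\max(y_c,y_b,y_\tau)$. Let $\bar T$ be the largest of $\|T_d\|$, $\|T_e\|$ and the norm of $T_u$ on the first two generations. Let $\bar g^2$ be the largest value of $g_3^2t_8^2+g^2I_3^2+g'^2Y^2$ among all the fields. Define
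\[
\lambda_s=\min\Big(\frac{y_t^2}4,\frac{g_3^2}6\Big),\qquad\sigma=\frac{\sqrt2\,\bar g+\bar y}{2\sqrt{\lambda_s}},\qquad\eta=\bar T\rho+\tfrac12y_t\bar y\rho^2 .
\]
Finally, let $m_\chi^2(h,k)$ be the lowest eigenvalue of the spectator form
\begin{equation}
\chi^\dagger m^2\chi+\sum_\chi d_\chi|\chi|^2+y_t^2h^2|t_L'|^2-\eta\,\big(|H_d^-|^2+|D|^2+|E|^2\big).\label{form}
\end{equation}

\medskip\noindent
{\bf Result 2.} {\it Suppose that the large field condition holds at $\Lambda_0$ and that
\begin{equation}
m_\chi^2(h,k)>(\bar T+\bar y|\mu|)\rho+\sigma\,\tau(h,k)\qquad\hbox{for all }(h,k)\in{\cal E}.\label{S}
\end{equation}
Then every global minimum of $V$ has $\chi=0$, up to a gauge transformation. In particular, the electroweak vacuum is a global minimum of $V$ if and only if it is a global minimum of $V_4$.}
\medskip

The idea of the proof is to linearize the F and D terms about the best stop configuration for the given Higgs fields. Take a point $\phi$ with $V\leq0$, so that Eq.~(\ref{ball}) applies. Fix its values of $(h,k)$. The top F term and the color D term give
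\[
|z(t)|^2\geq y_t^2|t_Lt_R|^2+\tfrac16g_3^2\big(|t_L|^2-|t_R|^2\big)^2\geq\lambda_s|t|^4 .
\]
So $V_4$ attains its minimum over $t$ at some $t_*$. Put $\omega=|z(t_*)|$. Stationarity under a rescaling of $t_*$ gives $2\omega^2=-t_*^\dagger{\cal M}^2t_*\leq\tau\omega/\sqrt{\lambda_s}$. Hence
\begin{equation}
\omega\leq\frac{\tau}{2\sqrt{\lambda_s}},\qquad V_4(h,k,t_*)=V_H-\omega^2\geq V_H-\frac{\tau^2}{4\lambda_s}.\label{omega}
\end{equation}

Define a Hermitian $2\times2$ matrix $K$ by $t^\dagger Kt=t^\dagger{\cal M}^2t+2\,\re z(t_*)^\dagger z(t)$. Stationarity means $Kt_*=0$, and it follows that
\begin{equation}
V_4(h,k,t)-|z(t)-z(t_*)|^2=V_4(h,k,t_*)+t^\dagger Kt .\label{lin}
\end{equation}
We claim that $K\geq0$. If $t_*=0$, then $K={\cal M}^2$ is the mass matrix at a minimum, and the claim is clear. Otherwise $\det K=0$, and it is enough to show that $K_{11}>0$. By the Schwarz inequality, the terms $\D_a(t_*)$ shift the squared mass of any field by at most $\sqrt2\,\bar g\omega$. Also $({\cal M}^2)_{11}$ is the eigenvalue of the form (\ref{form}) on $t_L'$. Thus $K_{11}\geq m_\chi^2-\sqrt2\,\bar g\omega$, which is positive by Eqs.~(\ref{S}) and (\ref{omega}).

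Now consider the full potential (\ref{V}). Keep the F terms of $H_u^0$, $H_d^0$, $U_3$ and $t_L$ and the three D terms above, and drop the other squares. For the two Higgs F terms use $|F|^2\geq2\,\re f^*F-|f|^2$. For the D terms use $\frac12\D^2\geq\xi\D-\frac12\xi^2$. In each case take $f$ and $\xi$ to be the values at the point $(h,k,t_*)$ with $\chi=0$. The terms without spectators then add up to the left hand side of Eq.~(\ref{lin}). The terms with spectators are the following.
\begin{enumerate}
\item[(i)] The soft masses, the masses $d_\chi$ and the F term of $U_3$ give the first three terms of (\ref{form}).
\item[(ii)] The terms $\D_a(t_*)$ contribute at least $-\sqrt2\,\bar g\omega|\chi|^2$.
\item[(iii)] The Higgs F terms contain the spectators through $Dy_dd$, $Ey_ee$ and the light generation part of $Uy_uu$. Since $|f|\leq|\mu|\rho+\omega$, they contribute at least $-\bar y(|\mu|\rho+\omega)|\chi|^2$.
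\item[(iv)] The soft trilinears that couple $h$ or $k$ to two spectators contribute at least $-\bar T\rho|\chi|^2$.
\item[(v)] The soft trilinears $-H_d^-(DT_du+ET_e\nu)+{\rm h.c.}$ contribute at least $-\bar T\rho\,(|H_d^-|^2+|D|^2+|E|^2)$, because $|u|^2+|\nu|^2\leq\rho^2$.
\item[(vi)] The F term of $t_L$ is $y_tht_R-H_d^-(Dy_d)_3$. Since $2h|t_R|\leq\rho^2$, its square is at least $y_t^2h^2|t_R|^2-\frac12y_t\bar y\rho^2(|H_d^-|^2+|D|^2)$. The first term is already counted in ${\cal M}^2$.
\end{enumerate}
The losses in (v) and (vi) are covered by the last term of (\ref{form}). Adding the contributions and using Eq.~(\ref{omega}), we obtain
\begin{equation}
V(\phi)\geq V_4(h,k,t_*)+\big[m_\chi^2-(\bar T+\bar y|\mu|)\rho-\sigma\tau\big]\,|\chi|^2 .
\end{equation}
The bracket is positive. So a point with $\chi\neq0$ lies strictly above a point with $\chi=0$ and cannot be a global minimum. This proves Result 2.

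\section{Stability up to the unification scale \label{sec5}}

For fields much larger than the sparticle masses, the parameters of $V$ must be evaluated at a scale $\Lambda$ of the order of the fields~\cite{GRZ,CLM}. We now show that the large field condition need only be checked at $\Lambda_0$.

We first state the one loop equations~\cite{MV} in a convenient form. Let $\Y(\phi)$ and $\T(\phi)$ be the matrices of second derivatives of the cubic parts of $W$ and $W_s$. Both are symmetric and linear in $\phi$. Define $P\geq0$ and $P_1$ by
\[
\phi'^\dagger P\phi=\tfrac12\tr\Y(\phi')^\dagger\Y(\phi),\qquad\phi'^\dagger P_1\phi=\tr\Y(\phi')^\dagger\T(\phi).
\]
Let $C_a$ be the quadratic Casimirs of the three gauge factors and $M_a$ the gaugino masses. Put $\Gamma=P-2\sum_ag_a^2C_a$, $N=P_1+4\sum_ag_a^2C_aM_a$ and $S=\tr(Ym^2)$. A dot denotes $16\pi^2\,d/d\ln\Lambda$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. In the absence of gauge singlets, and for $\phi$ in a single multiplet, the equations are
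\begin{align}
\dot W&=\Gamma\circ W,\qquad\dot W_s=\Gamma\circ W_s+N\circ W,\label{rg1}\\
\phi^\dagger\dot m^2\phi&=\phi^\dagger\{P,m^2\}\phi+2\,\tr\Y m^2\Y^\dagger+\|\T\|_2^2\nonumber\\
&\quad+\Big(2g'^2YS-8\sum_ag_a^2C_a|M_a|^2\Big)|\phi|^2 .\label{rg2}
\end{align}

We let the auxiliary quantities run as well, according to
\begin{equation}
\dot\alpha=[\alpha,P]+N,\qquad\dot\delta_1=-g'^2S,\qquad\dot\delta_2=0 .\label{rga}
\end{equation}
One has $\alpha\circ(\Gamma\circ W)-\Gamma\circ(\alpha\circ W)=[\Gamma,\alpha]\circ W$. Hence the difference $R=W_s-\alpha\circ W$ obeys $\dot R=\Gamma\circ R$. Thus $\alpha$ remains a splitting at all scales, and $\dot{\hat b}=(\Gamma_{H_u}+\Gamma_{H_d})\hat b$.

Let $\Lambda_1$ be the highest scale at which the MSSM applies, for example $M_G$. Let $\bar\alpha_\varphi$ be an upper bound on $\|\alpha_\varphi\|$ between $\Lambda_0$ and $\Lambda_1$. The allowance for the gaugino masses is
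\begin{equation}
\epsilon_\varphi(\Lambda)=\frac1{2\pi^2}\int_\Lambda^{\Lambda_1}\sum_ag_a^2C_a(\varphi)\,|M_a|\,\big(|M_a|+\bar\alpha_\varphi\big)\,d\ln\Lambda' .\label{eps}
\end{equation}

\medskip\noindent
{\bf Result 3.} {\it Suppose that Eq.~(\ref{L}) holds at $\Lambda_0$ with each $\Delta_\varphi$ replaced by $\Delta_\varphi-\epsilon_\varphi(\Lambda_0)$. Then the large field condition holds, with the same $\kappa$, at every scale between $\Lambda_0$ and $\Lambda_1$. Consequently
\begin{equation}
V(\phi;\Lambda)\geq\kappa|\phi|^2-V_0(\Lambda)\qquad\hbox{for all }\phi\hbox{ and }\Lambda_0\leq\Lambda\leq\Lambda_1 .\label{all}
\end{equation}
If $S=0$, as for universal scalar masses, then $V_0(\Lambda)\leq V_0(\Lambda_0)$.}
\medskip

To prove this, note that Eq.~(\ref{rga}) gives
\begin{align*}
\phi^\dagger(\alpha^\dagger\alpha)^{\displaystyle\cdot}\,\phi={}&\phi^\dagger\{P,\alpha^\dagger\alpha\}\phi-\|\Y(\alpha\phi)\|_2^2+2\,\re\tr\Y(\alpha\phi)^\dagger\T(\phi)\\
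&+8\sum_ag_a^2C_a\,\re\big[M_a(\alpha\phi)^\dagger\phi\big].
\end{align*}
When this is subtracted from Eq.~(\ref{rg2}), the trilinear terms combine into a square. Put $e_\varphi=\epsilon_\varphi+\kappa-s_\varphi$ and $\Theta=m^2-\alpha^\dagger\alpha-e$, so that $\Theta_\varphi=\Delta_\varphi-\epsilon_\varphi-\kappa$. The running of $\delta_1$ cancels the term in $S$. For $\phi$ in the multiplet $\varphi$ we obtain the identity
\begin{equation}
\begin{split}
\phi^\dagger\dot\Theta\phi={}&\phi^\dagger\{P,\Theta\}\phi+2\,\tr\Y\Theta\Y^\dagger\\
&+\|\T(\phi)-\Y(\alpha\phi)\|_2^2+2\|\Y\alpha^\dagger\|_2^2+\sum_{p,q}|\Y_{pq}|^2(e_\varphi+e_p+e_q)\\
&+8\sum_ag_a^2C_a\Big(|M_a|\,\bar\alpha_\varphi|\phi|^2-\re\big[M_a(\alpha\phi)^\dagger\phi\big]\Big).
\end{split}\label{theta}
\end{equation}
The second line is nonnegative, since the shifts (\ref{shifts}) have a nonpositive sum at every Yukawa vertex. The third line is nonnegative by the definition of $\bar\alpha_\varphi$.

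Thus $\dot\Theta=\{P,\Theta\}+{\cal L}(\Theta)+{\cal R}$, where ${\cal R}\geq0$ and the linear map ${\cal L}$ takes positive matrices to positive matrices. Let ${\cal U}(x,x')$ be the evolution operator of $\dot{\cal U}=P{\cal U}$ in the variable $x=\ln(\Lambda/\Lambda_0)/16\pi^2$. Then
\[
\Theta(x)={\cal U}(x,0)\,\Theta(0)\,{\cal U}(x,0)^\dagger+\int_0^x{\cal U}(x,x')\big[{\cal L}(\Theta)+{\cal R}\big](x')\,{\cal U}(x,x')^\dagger\,dx' .
\]
The iteration of this linear Volterra equation converges, and every term of the series is nonnegative. So $\Theta\geq0$ at all scales.

For the Higgs doublets Eq.~(\ref{theta}) now gives $\dot\Theta_{H}\geq2P_H\Theta_H$. On the other hand, $|\hat b|^2$ grows at a rate no larger than $2(P_{H_u}+P_{H_d})$. Therefore $\Theta_{H_u}\Theta_{H_d}\geq|\hat b|^2$ is preserved. Since $\epsilon_\varphi\geq0$, Eq.~(\ref{L}) holds at every scale, and Eq.~(\ref{outer}) gives Eq.~(\ref{all}). Finally, $S=0$ is preserved at one loop. In that case $\delta_1$ is constant, while $g$ and $g'$ increase with $\Lambda$, so $V_0$ decreases. This completes the proof.

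We note that one may take $\bar\alpha_\varphi^2$ to be the maximum of $\|m_\varphi^2+s_\varphi\|$ along the trajectory. Indeed, as long as this bound holds one has $\alpha^\dagger\alpha\leq m^2+s-\kappa$, so by continuity the bound is never reached.

Results 1 and 3 together cover all field values. For $|\phi|\leq\rho$, where $\rho$ is typically a few times the scalar masses, the appropriate scale is $\Lambda_0$ and Result 1 applies. For $|\phi|>\rho$ and $S=0$, the potential is positive whichever scale between $\Lambda_0$ and $\Lambda_1$ is assigned to the point $\phi$.

\section{Stop mixing and the Higgs boson mass \label{sec6}}

A Higgs boson mass of 125 GeV with stops of a few TeV requires large stop mixing. We now locate the boundary of absolute stability for a benchmark of this kind.

We use units in which $m_{Q_3}=m_{U_3}=m=1$. All other sfermion soft masses squared, and $m_{H_d}^2$, are set equal to 3. We take
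\[
T_u=A_ty_u,\qquad T_d=T_e=0,\qquad\tan\beta=10,\qquad|\mu|\leq0.1,\qquad\delta_Z\leq10^{-3}.
\]
The phases of $A_t$ and $\mu$ are arbitrary, and the last condition means $m\gtrsim2$ TeV. For the couplings we fix the representative values $y_t=0.8$, $g_3^2=1$, $g^2=0.4$ and $g'^2=0.135$, with $\bar y\leq0.125$ and $y_c\leq0.004$. We will show that in the full field space
\begin{equation}
\hbox{the vacuum is absolutely stable for }|X_t|\leq2.15\,m,\hbox{ and is not for }|X_t|\geq2.23\,m.\label{window}
\end{equation}

We first check the hypotheses of Result 2 for all $|A_t|\leq2.25$. Eq.~(\ref{min}) gives $2.999\leq b\tan\beta\leq3.01$ and $m_{H_u}^2\geq0.0189$. Choose
\[
\alpha_Q=\alpha_U=-\alpha_D=0.4A_t,\qquad\alpha_u=0.2A_t,\qquad\alpha_d=\alpha_L=\alpha_E=0,
\]
together with $\delta_1=0.105$ and $\delta_2=0.175$. Then $\Delta_\varphi\geq0.05$ for all sfermions, $\Delta_{H_u}\geq0.0964$, $\Delta_{H_d}=2.72$ and $|\hat b|\leq0.346$. Thus Eq.~(\ref{L}) holds with $\kappa=0.05$, and we get $V_0<0.3165$ and $\rho<2.52$.

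On ${\cal E}$ one has $|k|^2\leq V_0/(\Delta_{H_d}-|\hat b|^2/\Delta_{H_u})$, so $|k|<0.463$ and $-0.029\leq\delta_H\leq0.85$. Both diagonal entries of ${\cal M}^2$ are at least $1+0.551h^2$. The off diagonal entry is at most $1.8h+0.038$, so $\tau\leq0.51$. Further, $\lambda_s=0.16$, $\bar g^2<0.438$, $\sigma<1.33$, $\bar T\leq0.009$ and $\eta<0.35$. The right hand side of Eq.~(\ref{S}) is therefore below $0.74$. For the left hand side use $|d_\chi|\leq|\delta_H|$. The eigenvalues of the form (\ref{form}) are at least $0.97$ for $d_3$, whose D term mass has the sign of $\delta_H$. They are at least 1 for $t_L'$ and at least $1.8$ for the other spectators. Hence Result 2 applies.

It remains to study $V_4$ on ${\cal E}$. By Eq.~(\ref{omega}), stability follows if $\tau\leq0.8\sqrt{V_H-\VEW}$. For $|\psi|>0.55$ the right hand side exceeds $0.76$, so this holds. For $|\psi|\leq0.55$, apply the Schwarz inequality to Eq.~(\ref{VH}) and use $|k|^2\leq0.02h^2+2|\psi|^2$. This gives
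\begin{align*}
0.8\sqrt{V_H-\VEW}&\geq0.3|\psi|+0.2\,(h^2-|k|^2-0.0075)\\
&\geq0.08|\psi|+0.196h^2-0.0015 .
\end{align*}
On the other hand, $A_th-\mu^*k^*=X_th-\mu^*\psi^*$, so that
\[
\tau\leq\max\big(0,\ 0.8|X_t|h+0.08|\psi|-1-0.551h^2\big).
\]
It is thus enough that $0.8|X_t|h\leq0.9985+0.747h^2$ for all $h$. This is true for $|X_t|\leq2.15$, which proves the first half of (\ref{window}).

For the second half take $k=h/10$ and $|t_L|^2=|t_R|^2=0.3h^2$, with phases that make the cubic term negative. Then
\[
V_4\leq h^2\big(0.6-0.48|X_t|h+0.4735h^2\big).
\]
At $h=1.13$ and $|X_t|\geq2.23$ this is below $-0.006$, whereas $\VEW>-4\times10^{-6}$. This proves (\ref{window}). In the small interval that remains, Result 2 shows that the boundary is exactly that of the four field problem.

We now consider the Higgs boson mass. The leading one loop expression is~\cite{HHH}
\[
m_h^2\simeq M_Z^2\cos^22\beta+\frac{3m_t^4}{4\pi^2v^2}\Big[\ln\frac{m^2}{m_t^2}+\frac{X_t^2}{m^2}-\frac{X_t^4}{12m^4}\Big],\qquad v=174\ {\rm GeV}.
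\]
The mixing terms reach their maximum value 3 at $|X_t|=\sqrt6\,m$, which is also roughly the limit set by the traditional D flat bound. By (\ref{window}), their largest value for an absolutely stable vacuum lies between $2.84$ and $2.92$. An upper limit of this kind was found in~\cite{LM}. The lower limit is the new statement, since it requires control of all the fields. In this approximation, absolute stability raises the smallest stop mass that yields a given $m_h$ by only 4 to 9 percent.

\section{Heavy scalars and the hyperbolic branch \label{sec7}}

With modest mixing, a Higgs boson mass of 125 GeV calls for stops near 10 TeV or above~\cite{BGSS}. Scalars as heavy as 50--100 TeV have also been considered in supergravity models~\cite{NS,AN}. We give two explicit regions of this type in which Results 1 and 3 both apply. Since they are defined by mass ratios, the overall scale remains free to fit $m_h$.

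The first region allows arbitrary flavor structure and finite gaugino masses, and involves no truncation of the one loop equations. Let $\tilde m$ be a mass with $\delta_Z\leq10^{-3}\tilde m^2$, and assume the following at $\Lambda_0$.
\begin{enumerate}
\item[(a)] There is a splitting with $\alpha_u=\alpha_d=0$ for which
$\tilde m^2+\alpha_\varphi^\dagger\alpha_\varphi\leq m_\varphi^2\leq9\tilde m^2$ for $\varphi=Q,U,D,L,E,H_d$.
\item[(b)] $|\mu|\leq0.3\,\tilde m$, $\tan\beta\geq10$, $y_b\leq1$, $y_\tau\leq1$ and $G\geq1/2$.
\item[(c)] $\epsilon_\varphi\leq0.2\,\tilde m^2$ for all multiplets.
\end{enumerate}
Then the electroweak vacuum is the unique global minimum, and Eq.~(\ref{all}) holds with $\kappa=0.1\,\tilde m^2$ and $V_0(\Lambda_0)\leq\tilde m^4$.

To see this, set $\tilde m=1$ and choose $\delta_1=s_W^2/2$ and $\delta_2=c_W^2/2$. For the sfermions $\Delta_\varphi-\epsilon_\varphi\geq0.3$. Eq.~(\ref{min}) gives $m_{H_u}^2\geq-0.091$ and $b\leq0.1(m_{H_d}^2+0.09)$. The Higgs inequality in Result 3 then follows from
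\[
0.109\,(m_{H_d}^2-0.8)\geq0.01\,(m_{H_d}^2+0.09)^2 .
\]
This holds at $m_{H_d}^2=1$ and at $m_{H_d}^2=9$, and hence in between by concavity. Also $V_0=1/(2G)\leq1$, so $\rho\leq\sqrt{10}$. For Result 1 take $\alpha'_u=\mu^*\cot\beta$ and $\alpha_U'=\alpha_U-\alpha_u'$, and leave the other entries unchanged. Then $\lambda_U>0.8$, the other $\lambda_\varphi$ are at least $0.999$, and $|c|\rho<0.95$. Thus Eq.~(\ref{inner}) is satisfied.

Condition (c) is a bound on the gaugino masses. Suppose that along the trajectory $g_3^2\leq1.1$, $g^2\leq0.55$, $g'^2\leq0.35$ and $|M_a|\leq\bar M$, and that $\ln(\Lambda_1/\Lambda_0)\leq30$. Then Eq.~(\ref{eps}) gives $\epsilon_\varphi\leq2.9\,\bar M(\bar M+\bar\alpha_\varphi)$. For $\bar\alpha_\varphi\leq2\tilde m$ it is enough that $\bar M\leq0.03\,\tilde m$. This allows, for example, gauginos of 2.4 TeV with $\tilde m=80$ TeV.

The second region is given in terms of the universal parameters $m_0$ and $A_0$ at $M_G$. Here we use the standard solution for the soft terms in which gaugino masses are neglected and only the top Yukawa coupling drives the running~\cite{IL}. All the Yukawa couplings are kept in the potential. Set $m_0=1$ and define
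\[
r=\exp\Big(-\frac{3}{4\pi^2}\int_{\Lambda_0}^{M_G}y_t^2\,d\ln\Lambda\Big),\qquad p=\frac{1-r}6,\qquad w=p\,(3+r|A_0|^2).
\]
Let $\Pi$ project on the top generation. The soft terms at $\Lambda_0$ are
\begin{gather*}
m_Q^2=1-w\Pi,\qquad m_U^2=1-2w\Pi,\qquad m_{H_u}^2=1-3w,\\
T_u=A_0y_u(1-3p-3p\Pi),\qquad T_d=A_0y_d(1-p\Pi),\qquad T_e=A_0y_e,
\end{gather*}
and the other masses equal 1. The quantity $r$ plays the role of $D$ in~\cite{NS}, and the hyperbolic branch is $r\geq1/3$. We assume Eq.~(\ref{min}), $\delta_Z\leq10^{-3}$, $g^2\geq0.37$ and $g'^2\geq0.125$. We will show that Results 1 and 3 apply whenever
\begin{equation}
r\geq\tfrac13,\qquad|A_0|\leq1.6\,m_0,\qquad\tan\beta\geq8,\qquad y_b,\,y_\tau\leq0.2 .\label{HBregion}
\end{equation}

In this range $p\leq1/9$ and $w\leq5.56p-15.36p^2$, so $m_{H_u}^2\geq-0.285$. Eq.~(\ref{min}) then gives $|\mu|\leq0.553$ and $b\leq0.164$. It also requires $m_{H_u}^2<1/64$, which forces $p>1/15$. Choose $\alpha_u=\alpha_d=0$ and
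\begin{gather*}
\alpha_Q=A_0(0.42-p\Pi),\qquad\alpha_U=A_0(0.58-3p-2p\Pi),\\
\alpha_L=0.42A_0,\qquad\alpha_D=\alpha_E=0.58A_0 .
\end{gather*}
For the two stop multiplets one finds
\begin{align*}
m_{Q_3}^2-|\alpha_{Q_3}|^2&=1-3p-|A_0|^2(0.1764+0.16p-5p^2)\geq0.327,\\
m_{U_3}^2-|\alpha_{U_3}|^2&=1-6p-|A_0|^2(0.3364-3.8p+13p^2)\geq0.138 .
\end{align*}
Both brackets are positive, so the worst case is $|A_0|=1.6$. On $0\leq p\leq1/9$ the first expression is then decreasing and the second is concave, so only the endpoints need to be checked. The remaining entries of $m^2-\alpha^\dagger\alpha$ are at least $0.548$ for $Q$ and $L$, and at least $0.138$ for $U$, $D$ and $E$.

Now take $\delta_1=0.07$ and $\delta_2=0.305$. Then $\Delta_\varphi>0.044$ for all sfermions, $\Delta_{H_u}\geq0.09$ and $\Delta_{H_d}=0.625$. Since $0.05\times0.585>0.164^2$, Eq.~(\ref{L}) holds with $\kappa=0.04$. This gives $V_0<0.582$ and $\rho<3.82$.

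For the second splitting keep $\alpha_Q$ and $\alpha_L$, and take
\[
\alpha_u'=\mu^*\cot\beta,\quad\alpha_U'=\alpha_U-\alpha_u',\quad\alpha_d'=0.3A_0,\quad\alpha_D'=\alpha_E'=0.28A_0 .
\]
From $\|\alpha_U\|\leq0.608$ and $|\alpha_u'|\leq0.07$ we get $\lambda_U>0.04$. Further, $\lambda_Q$ and $\lambda_L$ are at least $0.326$, $\lambda_D$ and $\lambda_E$ are at least $0.79$, $\lambda_{H_d}>0.76$ and $|c|\leq0.613$. Eq.~(\ref{inner}) follows from
\[
(0.2\times0.613\times3.82)^2<0.22<0.326\times0.79 .
\]
Result 3 applies with $\epsilon_\varphi=0$ and $S=0$. Thus throughout the region (\ref{HBregion}) the electroweak vacuum is the unique global minimum at $\Lambda_0$. Moreover, $V>0$ for $|\phi|>3.82\,m_0$ at every scale up to $M_G$.

The inequalities used here are strict, so they survive for sufficiently small $m_{1/2}/m_0$, although we have not determined how small. The right handed stop soft mass turns negative at $|A_0|^2=3m_0^2/(1-r)$. Our choice of splitting does not decide the interval between $1.6\,m_0$ and that value.

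\section{Conclusion \label{sec8}}

The vacuum stability argument for superunification requires a region of parameter space in which no squark, slepton or charged Higgs direction lies below the electroweak vacuum. We have exhibited such regions and proved their stability in all 98 real field directions. The conditions of Result 1 are inequalities among $3\times3$ matrices, and they can be tested on any spectrum without minimizing the potential. Result 2 shows when the usual analysis in four fields is exact. Result 3 extends the control of large fields from the scale of the sparticle masses to the unification scale.

For the degenerate stop benchmark, absolute stability is compatible with about 95 percent of the maximal mixing contribution to the Higgs boson mass. For heavy scalars it holds in explicit regions that include a part of the hyperbolic branch. The conditions are not claimed to be optimal, and a model that fails them may still be stable or long lived. Finite loop corrections will shift the boundaries somewhat. The extension from $M_G$ to the Planck scale involves the superheavy fields of a specific unified model and remains open.

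\small
\begin{thebibliography}{99}

\bibitem{Degrassi} G.~Degrassi {\it et al.}, JHEP {\bf 1208}, 098 (2012); A.~V.~Bednyakov, B.~A.~Kniehl, A.~F.~Pikelner and O.~L.~Veretin, Phys.\ Rev.\ Lett.\ {\bf 115}, 201802 (2015).

\bibitem{CAN} A.~H.~Chamseddine, R.~Arnowitt and P.~Nath, Phys.\ Rev.\ Lett.\ {\bf 49}, 970 (1982).

\bibitem{Nath26} P.~Nath, arXiv:2603.04664.

\bibitem{NS} P.~Nath and R.~M.~Syed, ``A Stronger Case for Superunification Post Higgs Boson Discovery,'' Phys.\ Scripta {\bf 92}, 124005 (2017).

\bibitem{HB} K.~L.~Chan, U.~Chattopadhyay and P.~Nath, Phys.\ Rev.\ D {\bf 58}, 096004 (1998); J.~L.~Feng, K.~T.~Matchev and T.~Moroi, Phys.\ Rev.\ Lett.\ {\bf 84}, 2322 (2000).

\bibitem{FJR} J.~M.~Fr\`ere, D.~R.~T.~Jones and S.~Raby, Nucl.\ Phys.\ B {\bf 222}, 11 (1983); L.~Alvarez-Gaum\'e, J.~Polchinski and M.~B.~Wise, Nucl.\ Phys.\ B {\bf 221}, 495 (1983); J.~P.~Derendinger and C.~A.~Savoy, Nucl.\ Phys.\ B {\bf 237}, 307 (1984).

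\bibitem{GHS} J.~F.~Gunion, H.~E.~Haber and M.~Sher, Nucl.\ Phys.\ B {\bf 306}, 1 (1988).

\bibitem{Komatsu} H.~Komatsu, Phys.\ Lett.\ B {\bf 215}, 323 (1988).

\bibitem{CLM} J.~A.~Casas, A.~Lleyda and C.~Mu\~noz, Nucl.\ Phys.\ B {\bf 471}, 3 (1996) [hep-ph/9507294].

\bibitem{CD} J.~A.~Casas and S.~Dimopoulos, Phys.\ Lett.\ B {\bf 387}, 107 (1996) [hep-ph/9606237].

\bibitem{LM} C.~Le Mou\"el, hep-ph/0101351; hep-ph/0103341.

\bibitem{numerical} J.~E.~Camargo-Molina, B.~O'Leary, W.~Porod and F.~Staub, JHEP {\bf 1312}, 103 (2013); D.~Chowdhury, R.~M.~Godbole, K.~A.~Mohan and S.~K.~Vempati, JHEP {\bf 1402}, 110 (2014); N.~Blinov and D.~E.~Morrissey, JHEP {\bf 1403}, 106 (2014).

\bibitem{HWW} W.~G.~Hollik, G.~Weiglein and J.~Wittbrodt, JHEP {\bf 1903}, 109 (2019) [arXiv:1812.04644].

\bibitem{GKK} T.~Gherghetta, K.~Kaneta and W.~Ke, arXiv:2611.12363, Appendix B.

\bibitem{GRZ} G.~Gamberini, G.~Ridolfi and F.~Zwirner, Nucl.\ Phys.\ B {\bf 331}, 331 (1990).

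\bibitem{GR} G.~F.~Giudice and R.~Rattazzi, Nucl.\ Phys.\ B {\bf 511}, 25 (1998).

\bibitem{KV} T.~Kobayashi and O.~Vives, Phys.\ Lett.\ B {\bf 506}, 323 (2001) [hep-ph/0011200].

\bibitem{MV} S.~P.~Martin and M.~T.~Vaughn, Phys.\ Rev.\ D {\bf 50}, 2282 (1994).

\bibitem{HHH} H.~E.~Haber, R.~Hempfling and A.~H.~Hoang, Z.\ Phys.\ C {\bf 75}, 539 (1997).

\bibitem{BGSS} E.~Bagnaschi, G.~F.~Giudice, P.~Slavich and A.~Strumia, JHEP {\bf 1409}, 092 (2014) [arXiv:1407.4081].

\bibitem{AN} A.~Aboubrahim and P.~Nath, arXiv:1708.02830.

\bibitem{IL} L.~E.~Ib\'a\~nez and C.~L\'opez, Nucl.\ Phys.\ B {\bf 233}, 511 (1984).

\end{thebibliography}
\end{document}
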